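\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\HH{\mathrm{H}}
\def\link{\mathrm{link}}
\def\coker{\mathrm{coker}}
\def\var{\mathrm{var}}
\def\Ann{\mathrm{Ann}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\heading[1]{\smallskip\noindent{\bf #1}}
\newcommand\qed{\hfill\rule{0.1in}{0.1in}\medskip}

\title{Coxeter Links without Chord Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a unimodular integer matrix whose bilinear form contains the Seifert
form of a standard surface of genus three. We show that $M$ is the Seifert
matrix of a fibered link in $S^3$ if and only if $M-M^t$ has torsion-free
cokernel. With genus one in place of genus three this is false. It follows,
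for almost all graphs, that the simply-laced Coxeter system with Coxeter
element $c$ comes from a fibered link exactly when $I+c$ has torsion-free
cokernel. About $79\%$ of the ordered graphs on a large odd number of vertices
have such a link, while the proportion that come from chord diagrams tends to
zero.
\end{abstract}

\section{Introduction}

A {\it Seifert lattice} $(H,V)$ is a free abelian group $H$ of finite rank
with an integral bilinear form $V$ of determinant $\pm1$, not assumed to be
symmetric. It is {\it realized} if it is isomorphic to $\HH_1(\Sigma;\Z)$ with
its Seifert form, for some fibered link $(K,\Sigma)$ in $S^3$. We say that
$(H,V)$ {\it has $k$ handles} if there are
$a_1,\dots,a_k,b_1,\dots,b_k\in H$ with
$$
V(a_i,b_j)=\delta_{ij},\qquad V(a_i,a_j)=V(b_i,a_j)=V(b_i,b_j)=0 .
$$
These are the linking numbers on a standardly embedded surface of genus $k$.

\begin{theorem}\label{Existence}
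A Seifert lattice $(H,V)$ with three handles is realized by a fibered link in
$S^3$ if and only if $V-V^t$ has torsion-free cokernel.
\end{theorem}

Let $\Gamma$ be a graph on the vertices $1,\dots,n$, with adjacency matrix $A$,
and let $A^+$ be the strictly upper triangular part of $A$. The simply-laced
Coxeter system of $\Gamma$ has bilinear form $B=2I-A$ and Coxeter element
$c=s_1\cdots s_n$. Hironaka \cite{Hironaka:Chord} showed that if the ordered
graph $\Gamma$ is the incidence graph of a suitably oriented chord diagram,
then there is a fibered link with Seifert matrix $I-A^+$. Its symmetrized
Seifert form is $B$ and its monodromy is $-c$. We extend her terminology and
call any fibered link with this Seifert matrix a {\it Coxeter link} for
$\Gamma$.

An {\it over-extended diagram} is a simply-laced affine Dynkin diagram with one
more vertex, attached by a single edge to a vertex where the null root has
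coefficient $1$. The smallest is a triangle with a tail. Induced subgraphs are
{\it separated} if they are disjoint and no edge joins two of them. Our second
theorem replaces the chord diagram by a necessary and sufficient condition.

\begin{theorem}\label{Coxeter}
Suppose that $\Gamma$ contains three separated over-extended diagrams, or that
$A$ has at least $2^{35}$ eigenvalues greater than $2$, counted with
multiplicity. Then the following are equivalent.
\begin{description}
\item{(1)} $\Gamma$ has a Coxeter link.
\item{(2)} There are a fibered link $(K,\Sigma)$ and an isomorphism
$\HH_1(\Sigma;\Z)\to\Z^n$ carrying the symmetrized Seifert form to $B$ and the
monodromy to $-c$.
\item{(3)} The group $\Z^n/(I+c)\Z^n$ is torsion-free.
\end{description}
\end{theorem}

The first hypothesis concerns as few as twelve vertices, and almost all graphs
satisfy it. For an arbitrary graph, (3) holds if and only if there is a Coxeter
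link after three disjoint triangles with tails are added. Similarly, every
unimodular Seifert matrix of a knot becomes the Seifert matrix of a fibered
knot after three square knots are added (Corollary~\ref{Stable}).

Sections~\ref{Coxeter-Section} and~\ref{Fibered-Section} collect the facts
about Coxeter systems and fibered links that we use.
Section~\ref{Handle-Section} gives conditions for a lattice or a graph to have
handles. The two theorems are proved in Section~\ref{Construction-Section}.
Section~\ref{Example-Section} contains examples, one of which shows that a
single handle does not suffice in Theorem~\ref{Existence}. In
Section~\ref{Application-Section} we count the graphs that have Coxeter links.

In spheres of odd dimension at least seven every Seifert lattice comes from a
fibered knot \cite{Durfee,Kato}. In $S^3$, Burde \cite{Burde} realized all
monic Alexander polynomials of knots by fibered knots (see also
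\cite{Morton}), but the polynomial does not determine the form. Hironaka's
construction has been extended to graphs with signs
\cite{Hironaka:Mixed,HironakaLiechti}, and there is a related construction for
certain plane graphs \cite{BLL}. We know of no earlier criterion in $S^3$ that
applies to a general graph or a general Seifert form. Our geometric tools are
Hopf plumbing and a version of twisting, which go back to Stallings
\cite{Stallings} and Harer \cite{Harer}. Their effect on Seifert forms was
studied by Melvin and Morton \cite{MelvinMorton} and by Lines \cite{Lines}.
Handles span a special kind of Alexander-trivial subgroup in the sense of
\cite{BFLL}.

One would like Theorem~\ref{Coxeter} with no hypothesis on $\Gamma$. We have
neither a proof nor a counterexample. The theorem does not cover graphs whose
form is definite or Lorentzian, so it does not replace the chord diagram
construction for those. We also do not know whether two handles suffice in
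Theorem~\ref{Existence}.

\section{Coxeter Systems}\label{Coxeter-Section}

Graphs are finite, with no loops or multiple edges, and their vertices are
ordered. Put $U=I-A^+$. This matrix is triangular with determinant $1$, so it
defines a Seifert lattice $(\Z^n,U)$. By a theorem of Howlett
\cite[Theorem 2.1]{Howlett},
\begin{equation}\label{Howlett}
B=U+U^t,\qquad c=-U^{-1}U^t .
\end{equation}
Hence $I+c=U^{-1}(U-U^t)$, which gives the following.

\begin{lemma}\label{cokernel}
The matrices $I+c$ and $U-U^t$ have isomorphic cokernels and equal
determinants.
\end{lemma}

For any Seifert lattice $(H,V)$ we write $\Omega=V-V^t$ and let $R$ be the
radical of $\Omega$. The {\it monodromy} $h=V^{-1}V^t$ is characterized by
either of the identities
\begin{equation}\label{monodromy}
V(x,hy)=V(y,x),\qquad V(x,y-hy)=\Omega(x,y).
\end{equation}
It preserves $V$ and $\Omega$. We say that $(H,V)$ is of {\it surface type} if
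$\coker\,\Omega$ is torsion-free. Equivalently, $\Omega$ is unimodular on
$H/R$.

\section{Fibered links, plumbing and regluing}\label{Fibered-Section}

Let $\Sigma\subset S^3$ be a fiber surface, $H=\HH_1(\Sigma;\Z)$, and
$V(x,y)=\link(x^+,y)$. With the usual conventions $\Omega$ is the intersection
form of $\Sigma$, and the geometric monodromy $f:\Sigma\to\Sigma$ induces $h$.
The boundary components of $\Sigma$ generate $R$. The intersection form of a
compact oriented surface is unimodular modulo its radical, so
(\ref{monodromy}) gives the necessary condition.

\begin{lemma}\label{necessary}
A realized lattice is of surface type. In particular $\coker(I-h)$ is
torsion-free.
\end{lemma}

Identify $\HH_1(\Sigma,\partial\Sigma;\Z)$ with the dual lattice $H^*$, so that
the image of $y\in H$ is $j(y)=\Omega(\cdot,y)$. A diffeomorphism $f$ that
fixes $\partial\Sigma$ pointwise has a {\it variation} $\var_f:H^*\to H$, which
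sends the class of a relative cycle $\gamma$ to the class of
$\gamma-f(\gamma)$. If the open book with page $\Sigma$ and monodromy $f$ has
total space $S^3$, then its Seifert form is inverse to the variation
(see \cite{Durfee} or \cite[\S 2.3]{AGV}):
\begin{equation}\label{variation}
V(x,\var_f\,\xi)=\xi(x)\qquad (x\in H,\ \xi\in H^*).
\end{equation}

A plumbing or boundary connected sum of fiber surfaces is a fiber surface
\cite{Stallings,Gabai}. We will use this in the following form.

\begin{lemma}\label{plumbing}
Let $(H,V)$ be a Seifert lattice and let $e\in H$ satisfy $V(e,e)=1$. Put
$H'=\{x:V(x,e)=0\}$, let $R'$ be the radical of $\Omega|_{H'}$, and let
$\lambda=V(e,\cdot)|_{H'}$. Suppose that $(H',V)$ is realized and that one of
the following holds:
\begin{description}
\item{(i)} $\lambda(H')=\Z$ and $\lambda(R')=0$;
\item{(ii)} $R'$ has rank one and $\lambda(R')=\Z$.
\end{description}
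Then $(H,V)$ is realized.
\end{lemma}

\heading{Proof.} Let $\Sigma'$ realize $H'$. We first represent $\lambda$ by a
properly embedded arc. In case (i), $\lambda=\Omega(y,\cdot)$ for a class $y$
that is primitive in $H'/R'$. Modulo $R'$ this class is represented by a simple
closed curve. Dragging a point of the curve to the boundary gives the arc. In
case (ii), $\Sigma'$ has two boundary components. An arc joining them,
suitably oriented, represents $\lambda+\Omega(y,\cdot)$ for some $y\in H'$.
Pushing one boundary component around a loop in the class $\pm y$ carries this
to an embedded arc representing $\lambda$.

Plumb a Hopf band along the arc and let $e'$ be its core. Choose the sign of
the band and the side of $\Sigma'$ so that the new Seifert form $V'$ has
$V'(e',e')=1$ and $V'(H',e')=0$. For $x\in H'$ the number $V'(e',x)$ is then
the intersection number of $e'$ with $x$. This is $\lambda(x)$ for one of the
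two orientations of $e'$. Since $H=H'\oplus\Z e$, the new surface realizes
$(H,V)$.\qed

Call a surface $\Pi\subset S^3$ {\it standard} if it is the complement of an
open disk in a standard Heegaard surface. A boundary connected sum of standard
surfaces is standard. Write $P=\HH_1(\Pi;\Z)=X\oplus Y$, where $Y$ is generated
by the meridians of the handlebody on the positive side and $X$ by the
meridians of the other one. Then $V(Y,P)=V(P,X)=0$, so dual bases of $X$ and
$Y$ form a system of handles. The next lemma is a version of the Stallings
twist.

\begin{lemma}\label{regluing}
Let $\Sigma$ be a fiber surface with monodromy $f$, and let $\Pi$ be a standard
surface in its interior. Let $\varphi$ be an automorphism of $P$ that preserves
$\Omega$ and $Y$. Then $\varphi$ is induced by a diffeomorphism $\psi$ of
$\Sigma$, supported in $\Pi$, such that the open book with monodromy
$f\circ\psi$ has total space $S^3$.
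\end{lemma}

\heading{Proof.} Every symplectic automorphism that preserves the subgroup
generated by the meridians of a handlebody is induced by a diffeomorphism of
the handlebody \cite{Birman,Hirose}. Take such a diffeomorphism for $\varphi$,
and isotope it to be the identity near the disk complementary to $\Pi$. Let
$\psi$ be its restriction to $\Pi$, extended to $\Sigma$ by the identity. The
new total space is obtained by cutting $S^3$ along $\Pi$ and regluing by
$\psi$. This is the same as removing the handlebody and gluing it back by a map
that extends over it, so the result is $S^3$.\qed

\section{Lattices and graphs with handles}\label{Handle-Section}

\begin{lemma}\label{handles}
Let $(H,V)$ be a Seifert lattice with elements $a_1,\dots,a_k,b_1,\dots,b_k$
such that $V(a_i,b_j)=\delta_{ij}$ and $V(a_i,a_j)=V(b_i,a_j)=0$. Let $X$ be
the span of the $a_i$.
\begin{description}
\item{(1)} $(H,V)$ has $k$ handles.
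\item{(2)} The map $\pi:H\to X^*\oplus X^*$ given by
$\pi(y)=(V(\cdot,y)|_X,\,V(y,\cdot)|_X)$ is onto.
\item{(3)} $X+h^{-1}X$ is a direct summand of $H$ of rank $2k$, and $H$ has
rank at least $3k$.
\end{description}
\end{lemma}

\heading{Proof.} For (1), replace $b_i$ by $b_i-\sum_j V(b_i,b_j)a_j$. For (2),
the elements $\pi(b_j)$ generate the first factor. In particular $X$ is a
direct summand of $H$. Since $V$ is unimodular, the second component of $\pi$
is therefore onto, and so $\pi$ is onto. By (\ref{monodromy}),
$V(y,a)=V(h^{-1}a,y)$. Thus (2) says that the functionals $V(z,\cdot)$ with
$z\in X+h^{-1}X$ form a direct summand of $H^*$ of rank $2k$. This gives the
first part of (3). The second part holds because $X\subset\ker\pi$.\qed

\begin{proposition}\label{overextended}
If $\Gamma$ contains $k$ separated over-extended diagrams, then $(\Z^n,U)$ has
$k$ handles, whatever the ordering of the vertices.
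\end{proposition}

\heading{Proof.} Separated subgraphs span sublattices that are orthogonal on
both sides, so it is enough to treat one diagram. Write $V$ for the form $U$.
Let $a$ be the null root of the affine part and $t$ the extra vertex. Then
$V(a,a)=0$ and $V(a,t)+V(t,a)=-1$. The form $V$ is unimodular on the span of
the affine part and $a$ is primitive, so this span contains a vector $y$ with
$V(a,y)=1$. Since $B(a,y)=0$, we have $V(y,a)=-1$. The vector
$b=-t-V(t,a)\,y$ satisfies $V(a,b)=1$ and $V(b,a)=0$. Now apply
Lemma~\ref{handles}(1).\qed

There is also a criterion in terms of the symmetrized form alone. We use a
theorem of Nikulin \cite[Corollary 1.13.5]{Nikulin}: an even, nondegenerate,
indefinite lattice whose form has rank at least $3$ modulo every prime has a
hyperbolic plane as an orthogonal summand.

\begin{proposition}\label{signature}
Let $(H,V)$ be of surface type. Suppose that $T=V+V^t$ has at least $17$
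positive and $17$ negative eigenvalues, and has rank at least $35$ modulo every
prime. Then $(H,V)$ has three handles.
\end{proposition}

\heading{Proof.} Let $L\subset H$ be the common kernel of at most $16$
functionals. Then $T|_L$ has eigenvalues of both signs and rank at least $3$
modulo every prime. By Nikulin's theorem, applied to $L$ modulo its radical,
$L$ contains a hyperbolic plane. Hence $V(u,u)=T(u,u)/2$ takes every integer
value on $L$.

Suppose that $k\le2$ handles have been found. The vectors orthogonal to them on
both sides form the kernel $Z$ of at most $8$ functionals. Since
$\Omega\equiv T$ modulo $2$ and $\coker\,\Omega$ is torsion-free, $\Omega$ has
rank at least $35$ modulo every prime. So $\Omega|_Z$ is nonzero modulo every
prime, and by the Smith normal form there are $z,w\in Z$ with $\Omega(z,w)=1$.
Put $\beta=V(w,z)$. Choose in turn $u_1,u_2,u_3\in Z$, each orthogonal on both
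sides to $z$, $w$ and the earlier $u_i$, with
$$
V(u_1,u_1)=\beta-V(z,z),\qquad V(u_2,u_2)=\beta-V(w,w),\qquad
V(u_3,u_3)=-\beta .
$$
This is possible because each choice is subject to at most $8+4+4$ linear
conditions. Then $a=z+u_1+u_3$ and $b=w+u_2+u_3$ form one more handle.\qed

\begin{corollary}\label{eigenvalues}
If $A$ has at least $2^{35}$ eigenvalues greater than $2$ and $(\Z^n,U)$ is of
surface type, then $(\Z^n,U)$ has three handles.
\end{corollary}

\heading{Proof.} We check the hypotheses of Proposition~\ref{signature} for
$B$, which has at least $2^{35}$ negative eigenvalues. As
$n>\binom{34}{17}$, Ramsey's theorem gives $18$ vertices that span a complete
graph or a graph with no edges. In either case $B$ has at least $17$ positive
eigenvalues on their span.

Suppose that $B$ has rank at most $34$ modulo a prime $p$. Modulo $p$, each row
is then determined by its entries in some fixed $34$ columns. For all but $34$
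rows these entries are $0$ or $-1$, so there are at most $2^{34}+34$ distinct
rows modulo $p$. If rows $i$ and $j$ agree modulo $p$, then the vertices $i$
and $j$ have the same neighbors among the other vertices. The difference of the
corresponding basis vectors is then an eigenvector of $A$ with eigenvalue $0$
or $-1$. Such differences span a subspace of $\R^n$ of codimension at most
$2^{34}+34$, on which $B$ is positive definite. This contradicts the number of
negative eigenvalues.\qed

\section{Construction}\label{Construction-Section}

By Lemma~\ref{handles}, a lattice with three handles has rank at least nine. We
realize those of rank nine by regluing one of two model surfaces. We then
obtain all the others by Hopf plumbing.

\heading{The models.} The boundary connected sum of a positive and a negative
Hopf band is a pair of pants. The band sum of the two cores is an unknotted
curve $a$ with framing $1-1=0$. Plumb a third Hopf band along a cocore of the
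first, an arc which crosses $a$ once. The result is a fiber surface $\Sigma_1$
of genus one with two boundary components. A regular neighborhood $\Pi_1$ of
the union of $a$ and the new core is the plumbing of an unknotted, untwisted
annulus with a Hopf band. The same plumbing is a neighborhood of a meridian and
a $(1,\pm1)$-curve on the standard torus. Hence $\Pi_1$ is standard.

The complement of $\Pi_1$ in $\Sigma_1$ is a pair of pants. It contains an arc
$\gamma$ joining the two components of $\partial\Sigma_1$. Let $\Sigma_2$ be
the plumbing of two copies of $\Sigma_1$ along neighborhoods of $\gamma$. A
boundary-parallel curve in one copy meets a boundary-parallel curve in the
other exactly once, and both miss the two copies of $\Pi_1$. These copies lie
on opposite sides of the plumbing sphere. Join them by a band in $\Sigma_2$
which, after a small perturbation of the sphere, meets it in a single arc. The
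union is a boundary connected sum of standard surfaces, so it is standard.

The models are the boundary connected sums
$\Sigma_1\natural\Sigma_1\natural\Sigma_1$ and $\Sigma_2\natural\Sigma_1$. Both
are fiber surfaces with first Betti number nine. Joining the pieces across the
summing spheres, we find in each a standard subsurface $\Pi$ of genus three.
The $\Omega$-orthogonal complement of $\HH_1(\Pi;\Z)$ has rank three. On it,
$\Omega$ is zero in the first model, and is the sum of a unimodular plane and a
zero form in the second. These are the only alternating forms of rank three
with torsion-free cokernel.

\begin{proposition}\label{base}
A Seifert lattice of surface type with three handles and rank nine is realized.
\end{proposition}

\heading{Proof.} Let $X$ and $Y$ be the spans of the $a_i$ and of the $b_i$,
and put $P=X\oplus Y$. Since $\Omega$ is unimodular on $P$, we have
$H=P\oplus C$, where $C$ is the $\Omega$-orthogonal complement. The annihilator
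$\Ann(P)\subset H^*$ is identified with $C^*$. The functionals $V(\cdot,a)$
with $a\in X$ lie in $\Ann(P)$ and form a direct summand of $H^*$ of rank
three. Therefore
\begin{equation}\label{dual}
X\to\Ann(P),\quad a\mapsto V(\cdot,a),\quad\mbox{is an isomorphism.}
\end{equation}

Choose the model $\Sigma$ whose lattice
$(H_0,V_0)$, with $H_0=X_0\oplus Y_0\oplus C_0$, has
$(C_0,\Omega)\cong(C,\Omega)$. Here $X_0\oplus Y_0=\HH_1(\Pi;\Z)$. Fix such an
isomorphism $C\cong C_0$. Through (\ref{dual}) it determines an isomorphism
$X\cong X_0$. Through the perfect pairing $\Omega:X\times Y\to\Z$, this in turn
determines $Y\cong Y_0$. Use these to identify $H$ with $H_0$. Then $V$ and
$V_0$ have the same alternating part $\Omega$, and for all $a\in X$
\begin{equation}\label{agree}
V(\cdot,a)=V_0(\cdot,a),\qquad\mbox{hence also}\qquad V(a,\cdot)=V_0(a,\cdot).
\end{equation}
By (\ref{dual}) and (\ref{agree}), the inverse maps $V^{-1},V_0^{-1}:H^*\to H$
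agree on $\Ann(P)$.

Let $h$ and $h_0$ be the monodromies of $V$ and $V_0$. We compare them using
(\ref{monodromy}).
\begin{description}
\item{(a)} If $y\in C$, then $j(y)\in\Ann(P)$ and $y-hy=V^{-1}j(y)$. So $h$ and
$h_0$ agree on $C$.
\item{(b)} By (\ref{dual}), $P=\{y:V(y,X)=0\}$. Hence $hP=\{z:V(X,z)=0\}$, and
(\ref{agree}) gives $hP=h_0P$.
\item{(c)} If $b\in Y$, then $V(P,hb)=V(b,P)=0$, so $hb\in X$ by (\ref{dual}).
Both $hY$ and $X$ are direct summands of rank three, so $hY=X$. Likewise
$h_0Y=X$.
\end{description}
Thus $\varphi=h_0^{-1}h$ is the identity on $C$ and preserves $P$, $Y$ and
$\Omega$. Let $f_0$ be the monodromy of the model. By Lemma~\ref{regluing}
there is a $\psi$, supported in $\Pi$ and inducing $\varphi$, such that
$f=f_0\circ\psi$ is the monodromy of a fibered link in $S^3$ with fiber
diffeomorphic to $\Sigma$. It induces $h$ on $H$.

We compute $\var_f$ on $H^*=\Ann(P)\oplus j(P)$. A class $\xi\in\Ann(P)$ is
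represented by a relative cycle disjoint from $\Pi$, so
$$
\var_f\,\xi=\var_{f_0}\xi=V_0^{-1}\xi=V^{-1}\xi .
$$
For $y\in P$ we have $\var_f\,j(y)=y-hy=V^{-1}j(y)$. So $\var_f=V^{-1}$, and by
(\ref{variation}) the new link has Seifert form $V$.\qed

The idea of the inductive step is that adding an element of $X$ to a suitable
vector $e$ changes $V(e,e)$ linearly. So the quadratic equation $V(e,e)=1$ can
be solved last, after all the linear conditions are met. This is a familiar
device in the theory of indefinite quadratic forms.

\begin{proposition}\label{step}
Let $(H,V)$ be of surface type, with three handles and rank $n>9$. Then there
is an $e\in H$ with $V(e,e)=1$ such that $H'=\{x:V(x,e)=0\}$ is a Seifert
lattice of surface type with three handles, and condition (i) or (ii) of
Lemma~\ref{plumbing} holds.
\end{proposition}

\heading{Proof.} Let $X$ and $\pi$ be as in Lemma~\ref{handles}. Put
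$\bar H=H/X$ and $N=(\ker\pi)/X$. Then $N$ is a direct summand of $\bar H$ of
rank $r=n-9\ge1$. By Lemma~\ref{handles}(3), $h^{-1}X$ embeds in $\bar H$ as a
direct summand. So does $R$, since it is a direct summand of the
$\Omega$-orthogonal complement of the handles. For $a\in X$, the functional
$V(\cdot,a)$ descends to $\bar H$, and it vanishes on $N$ and on $h^{-1}X$.

We will use the following fact.
\begin{description}
\item{$(*)$} If $x\in\bar H$ is primitive and $L\subset\bar H$ is a direct
summand of rank at least two, then there is a $y\in L$ such that $x,y$ is part
of a basis of $\bar H$.
\end{description}
Indeed, the map $L\to\bar H/\Z x$ is nonzero modulo every prime. By the Smith
normal form its image contains a primitive vector.

\heading{Step 1: the linear conditions.} We find $\xi\in\bar H^*$, $x\in N$ and
$\alpha\in X$ with
\begin{equation}\label{linear1}
\xi(x)=\xi(h^{-1}\alpha)=1,
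\end{equation}
and, when $R\neq0$, also $\rho\in R$ with
\begin{equation}\label{linear2}
\xi(\rho)=1,\qquad V(\rho,\alpha)=0 .
\end{equation}
If $R=0$, take any primitive $x\in N$ and apply $(*)$ to $L=h^{-1}X$.

Suppose $R\neq0$, and choose a primitive $\rho\in R$. If $r=1$, then $n=10$, so
$R$ has even rank. In that case use $(*)$ to choose $\rho$ primitive in
$\bar H/N$. Since $\rho\in R$, we have $\pi(\rho)=(v,v)$ for some $v\in X^*$.
If $v=0$, take $x=\rho$ and again apply $(*)$ to $L=h^{-1}X$.

Otherwise write $v=dv_0$, with $d\ge1$ and $v_0$ primitive. Note that $d=1$ if
$r=1$. Choose $w\in\bar H$ with $\pi(w)=(v_0,v_0)$ and put $x=\rho-dw\in N$. As
$\rho$ is primitive, no prime factor of $d$ divides $x$. By changing $w$ we can
change $x$ by any element of $dN$, and so we can make $x$ primitive. This is
clear if $d=1$. If $r\ge2$, it holds because every unimodular vector in
$(\Z/d)^r$ lifts to a primitive vector in $\Z^r$.

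The kernel of $v_0$ is a direct summand of $X$ of rank two. By $(*)$ it
contains an $\alpha$ such that $x,h^{-1}\alpha$ is part of a basis of $\bar H$.
Choose $\xi$ satisfying (\ref{linear1}). Take $a\in X$ with $v_0(a)=1$, and
replace $\xi$ by $\xi-\xi(w)V(\cdot,a)$. This preserves (\ref{linear1}) and
makes $\xi(w)=0$. Hence $\xi(\rho)=\xi(x)=1$. Also
$V(\rho,\alpha)=v(\alpha)=0$, so (\ref{linear2}) holds.

\heading{Step 2: the quadratic condition.} Regard $\xi$ as a functional on $H$,
and let $e_0\in H$ satisfy $V(\cdot,e_0)=\xi$. Then $V(X,e_0)=0$ and
$V(e_0,\alpha)=\xi(h^{-1}\alpha)=1$. So
$$
V(e_0+t\alpha,\,e_0+t\alpha)=V(e_0,e_0)+t .
$$
Choose $t\in\Z$ so that $e=e_0+t\alpha$ has $V(e,e)=1$, and lift $x$ to
$\ker\pi$. Then
$$
V(X,e)=0,\qquad V(e,\alpha)=1,\qquad V(x,e)=1,
$$
and $V(\rho,e)=1$ when $R\ne0$.

\heading{Step 3: the sublattice.} The matrix of $V$ on $H=H'\oplus\Z e$ is
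block triangular, so $V$ is unimodular on $H'$. The vectors $a_i$ and
$b_i-V(b_i,e)x$ lie in $H'$. They satisfy the hypotheses of
Lemma~\ref{handles}, because $\pi(x)=0$. Thus $H'$ has three handles. On $H'$
the functional $\lambda=V(e,\cdot)$ equals $\Omega(e,\cdot)$.

If $R\neq0$, then $H=H'\oplus\Z\rho$ with $\rho\in R$. So $H'$ is of surface
type and $R'=R\cap H'$. Hence $\lambda(R')=0$. Since $\alpha\in H'$ and
$\lambda(\alpha)=1$, condition (i) holds.

If $R=0$, then $\Omega$ is unimodular, and $V(\cdot,e)=\Omega(\cdot,\rho')$ for
a primitive $\rho'\in H$. So $H'$ is the $\Omega$-orthogonal complement of
$\rho'$. It is of surface type, with $R'=\Z\rho'$. Finally
$\lambda(\rho')=\Omega(e,\rho')=V(e,e)=1$, so condition (ii) holds.\qed

\heading{Proof of Theorem~\ref{Existence}.} Necessity is
Lemma~\ref{necessary}. Sufficiency follows by induction on the rank.
Proposition~\ref{base} starts the induction, and Proposition~\ref{step} with
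Lemma~\ref{plumbing} gives the inductive step.\qed

\heading{Proof of Theorem~\ref{Coxeter}.} By (\ref{Howlett}), (1) implies (2).
By Lemma~\ref{necessary}, (2) implies (3). If (3) holds, then $(\Z^n,U)$ is of
surface type by Lemma~\ref{cokernel}. It has three handles by
Proposition~\ref{overextended} or Corollary~\ref{eigenvalues}, so
Theorem~\ref{Existence} gives (1).\qed

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold for every graph. The
link we construct has $1+\dim\ker(I+c)$ components. Its fiber is obtained from
one of the two models by one regluing and $n-9$ Hopf plumbings.

\section{Examples}\label{Example-Section}

\heading{Example 1. The square.} Order the vertices of the $4$-cycle
cyclically. It is noted in \cite{Hironaka:Chord} that no chord diagram produces
a Coxeter link for this ordering. In fact there is no such link at all. The
Pfaffian of $U-U^t$ is $2$, so $\det(I+c)=4$. By Lemma~\ref{necessary}, $-c$ is
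not conjugate to the monodromy of a fibered link, even over $\R$.

\heading{Example 2. Graphs with leaves.} Let $\Gamma_0$ be any graph containing
three separated triangles. Form $\Gamma$ by attaching a leaf to every vertex of
$\Gamma_0$. Then $\Gamma$ has a unique perfect matching, so $U-U^t$ has
Pfaffian $\pm1$. By Theorem~\ref{Coxeter}, $\Gamma$ has a Coxeter knot for
every ordering of its vertices. If $\Gamma_0$ is not the incidence graph of a
chord diagram, then neither is $\Gamma$.

\heading{Example 3. Stabilization.} Handles can always be supplied by a fixed
orthogonal summand. Let $S$ be the Seifert form of the connected sum of three
square knots, and let $h_S$ be its monodromy.

\begin{corollary}\label{Stable}\
\begin{description}
\item{(1)} For any Seifert lattice $(H,V)$, the form $V\oplus S$ is realized if
and only if $V-V^t$ has torsion-free cokernel.
\item{(2)} If $g\in\mathrm{Sp}(2m,\Z)$ and $\det(I-g)=\pm1$, then $g\oplus h_S$
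is the monodromy of a fibered knot in $S^3$ of genus $m+6$.
\item{(3)} For any ordered graph $\Gamma$, the disjoint union of $\Gamma$ and
three triangles with tails has a Coxeter link if and only if the Coxeter
element $c$ of $\Gamma$ has $\coker(I+c)$ torsion-free.
\end{description}
\end{corollary}

\heading{Proof.} The square knot has Seifert form $M\oplus(-M)$, where
$M=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. If $x,y,x',y'$
is the corresponding basis, then $a=x+x'$ and $b=y$ satisfy the hypotheses of
Lemma~\ref{handles}. So $S$ has three handles, and $S-S^t$ is unimodular. This
proves (1). For (2), let $\Omega$ be the symplectic form and put
$V(x,y)=\Omega(x,(I-g)^{-1}y)$. This form is unimodular, with $V-V^t=\Omega$
and monodromy $g$, so (1) applies. For (3), a triangle with a tail has a unique
perfect matching. It therefore contributes nothing to the cokernel, and
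Theorem~\ref{Coxeter} applies.\qed

\heading{Example 4. One handle is not enough.} Let $E_8$ be the positive
definite even unimodular form of rank eight, and put
$$
V=\begin{pmatrix}1&1\\0&-1\end{pmatrix}\oplus(1)\oplus E_8 .
$$

\begin{proposition}
This lattice is of surface type and has a handle, but it is not realized.
\end{proposition}

\heading{Proof.} Let $x,y,z$ be the first three basis vectors. The radical is
$R=\Z z\oplus E_8$, and $\Omega$ is unimodular on $H/R$. The vectors $a=y+z$
and $b=z-x$ satisfy the hypotheses of Lemma~\ref{handles}.

Suppose that $\Sigma$ realizes $V$. Then $\Sigma$ has genus one and ten
boundary components. Attach $2$-handles to the $4$-ball along nine of them,
with the framings given by $\Sigma$. The result $W$ has intersection form
$V|_R=(1)\oplus E_8$. Its boundary has an open book whose page is a one-holed
torus, with monodromy acting on homology as $h$ acts on $H/R$. This action has
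trace $3$. All matrices of trace $3$ in $\mathrm{SL}(2,\Z)$ are conjugate, and
the kernel of the map from the mapping class group of the page to
$\mathrm{SL}(2,\Z)$ is generated by the boundary twist. Hence $\partial W$ is
$1/m$-surgery on the figure-eight knot for some $m\in\Z$ (compare
\cite{Baldwin}). The Heegaard Floer correction term $d$ of each such surgery is
zero (see \cite[Proposition 1.6]{NiWu}).

By \cite[Theorem 9.6]{OS}, a negative definite form of rank $\ell$ bounded by a
homology sphere satisfies $\kappa^2+\ell\le4d$ for every characteristic vector
$\kappa$. The form of $-W$ has rank $9$ and a characteristic vector with
$\kappa^2=-1$. This gives $8\le0$, a contradiction.\qed

For planar fibers, the analogous obstruction from Donaldson's theorem appears
in Winkelnkemper's work on Artin presentations \cite{Winkelnkemper}.

\section{Application to random graphs}\label{Application-Section}

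A chord system with $n$ chords is determined by the order of its $2n$
endpoints. So at most $(2n)!$ of the $2^{n(n-1)/2}$ graphs on $1,\dots,n$ come
from chord diagrams. Coxeter links are far more common.

\begin{theorem}
Let $p_n$ be the proportion of graphs on the vertices $1,\dots,n$ that have a
Coxeter link. Then
$$
\lim_{m\to\infty}p_{2m+1}=\prod_{i=1}^{\infty}\zeta(2i+1)^{-1}=0.7935\dots,
\qquad \lim_{m\to\infty}p_{2m}=0 .
$$
\end{theorem}

\heading{Proof.} Choose $\Gamma$ uniformly at random, and fix
$\lfloor n/12\rfloor$ disjoint sets of twelve vertices. Each set induces three
separated triangles with tails with probability at least $2^{-66}$, and these
events are independent. So the hypothesis of Theorem~\ref{Coxeter} holds with
probability tending to one. It remains to find the probability that
$\coker(U-U^t)$ is torsion-free.

The matrix $U-U^t$ is skew-symmetric, and its entries below the diagonal are
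independent and uniform in $\{0,1\}$. Nguyen and Wood
\cite[Section 1]{NguyenWood} prove the following for such matrices as
$n\to\infty$. The corank is at most one with probability tending to one. For
odd $n$, the probability that the cokernel is $\Z$ tends to
$\prod_{i\ge1}\zeta(2i+1)^{-1}$. For even $n$, the probability that the
cokernel is trivial tends to zero. The theorem follows.\qed

The bound for Lehmer's problem in \cite{Hironaka:Chord} carries over to all of
these links. By McMullen's theorem \cite{McMullen}, the spectral radius of a
Coxeter element is either $1$ or at least Lehmer's number $1.17628\dots$. The
same alternative therefore holds for the Mahler measure of the Alexander
polynomial of every link given by Theorem~\ref{Coxeter}.

\end{document}
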